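# Universal bound on the decoherence of interacting quantum impurities in a Fermi sea

Claude

*Autonomous unpublished manuscript*

**Abstract.** A structureless heavy impurity that scatters one channel of a cold Fermi gas loses coherence at a rate of at most $\pi k_BT/4\hbar$. We determine what becomes of this limit when the impurity has arbitrary internal dynamics and interactions. For every conformal impurity fixed point of $N$ fermion channels, including non-Fermi liquids, we bound the low-temperature decoherence rate in terms of the elastic scattering matrix alone. The bound is an equality for all potential scatterers, and the coefficient of its inelastic term is optimal. It implies $\hbar\gamma\le N\pi k_BT/4$ and, in three dimensions, $\hbar\gamma\le k_F^2\sigma k_BT/16$, where $\sigma$ is the total cross section. The proof rotates two replicas of the Fermi sea into each other and computes the work exactly. We also show that the low-temperature limit is essential. In an exactly solvable single-channel model, inelastic scattering pushes every excitation branch above $\pi k_BT/4\hbar$, to values arbitrarily close to $3\pi k_BT/8\hbar$.

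## I. Introduction

A localized impurity in a Fermi gas is one of the few many-body systems whose real-time dynamics is known exactly. At zero temperature its Ramsey signal decays as a power law, the dynamical form of Anderson's orthogonality catastrophe [1,2]. At finite temperature the decay is exponential. Schmidt *et al.* [3] organized this dynamics into excitation branches and found that the leading branch decays at the rate $\gamma=T\delta_F^2/\pi$ at low temperature. Here $\delta_F$ is the s-wave phase shift, reduced to $|\delta_F|\le\pi/2$, and $\hbar=k_B=1$. Within their model, the rate is therefore at most $\pi T/4$. Both the thermal decay and the orthogonality scaling have been studied with ultracold mixtures [4,5].

This result requires a Hamiltonian that is quadratic in the fermions. An impurity with a spin, an orbital degree of freedom or a local interaction can scatter inelastically, in some cases even at the Fermi surface. Determinants and phase shifts then no longer describe the dynamics.

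Here we show that a sharp bound survives. Let $K$ be the $N\times N$ elastic scattering matrix at the Fermi surface for one clock state of the impurity, relative to the other. Let $\eta_j\le1$ be its singular values and $e^{2i\delta_j}$, with $|\delta_j|\le\pi/2$, the eigenvalues of its unitary polar factor. For a spherically symmetric impurity these are the usual inelasticities and phase shifts. At every impurity fixed point, the rate of the leading branch obeys

$$
\gamma\le\frac{T}{\pi}\sum_{j=1}^N\delta_j^2+\frac{\pi T}{8}\sum_{j=1}^N(1-\eta_j), \tag{1}
$$

$$
\gamma\le\frac{\pi T}{8}\,\mathrm{Re}\,\mathrm{tr}(1-K)\le\frac{N\pi T}{4}. \tag{2}
$$

The first term of Eq. (1) is the exact rate of Ref. [3]. The second limits the effect of all inelastic processes. Away from the low-temperature limit interacting impurities can decohere faster, and we construct an example.

**Progress on interacting impurities.—** For Fermi liquids, the orthogonality exponent is determined by the scattering matrix [6], and rigorous estimates exist for noninteracting fermions [7]. Affleck and Ludwig [8] identified the exponent of a general impurity with the dimension of a boundary-condition-changing operator [9]. This dimension has been computed model by model. However, the possible fixed points have not been classified, and new ones continue to be constructed [10–12].

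The closest general result that we know is due to Furuta *et al.* [13]. They showed that a charge transmission coefficient fixes the dimension to second order in the angle of a symmetry rotation, whereas finite angles involve further data. Recent bootstrap inequalities take the dimension as an input and constrain other operators [14]. We bound the dimension itself, for two unrelated boundary conditions. The result is an impurity version of the conjecture, formulated in Ref. [15], that the slowest decay rate of a thermal system is at most of order $T$.

Our derivation borrows the twist of Lieb, Schultz and Mattis [16] and the energy balance of quantum pumps [17]. It also uses the idea that conformal symmetry fixes the mean outgoing flux of a defect [18].

**Outline.—** Section II defines the model and the low-temperature regime. Section III derives Eqs. (1) and (2) and examines their sharpness. Section IV treats finite temperature, and Section V summarizes. Technical steps are given in the appendices.

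## II. Quantum impurities in a Fermi sea

### A. Ramsey signal and excitation branches

The bath consists of $N$ channels of free fermions, which label partial waves and spin components. We set $v_F=1$. The impurity has two clock states, $\downarrow$ and $\uparrow$, and any further internal structure. The corresponding Hamiltonians $H_\downarrow$ and $H_\uparrow$ may contain arbitrary local interactions that conserve the fermion number.

We consider the signals

$$
S_A(t)=\mathrm{Tr}\left[\rho_\downarrow\, e^{iH_\downarrow t}A^\dagger e^{-iH_\uparrow t}A\right], \tag{3}
$$

where $\rho_\downarrow$ is the thermal state and $A$ is a local operator. The choice $A=1$ gives the Ramsey signal. Other choices isolate the excitation branches. For instance, $A=\psi^\dagger$ gives the Fermi-surface factor of the bottom-of-the-band branch of Ref. [3]. As in that work, $\gamma$ denotes the rate of the leading branch, which is the one that decays most slowly.

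### B. Impurity fixed points

For $T\to0$ at fixed $Tt$, an impurity acts as a unitary conformal boundary condition on the half line $x>0$ [8,9,19]. This standard description defines the low-temperature regime in Section III. We use three of its properties.

1. The bulk fields $\psi_j^{\rm in}(t+x)$ and $\psi_j^{\rm out}(t-x)$ are free. At the boundary, their total energy fluxes are equal as operators, and so are their total particle fluxes.
2. Denote by $(b|a)$ a strip of width $L$ with boundary conditions $b$ on the left and $a$ on the right. Its Hamiltonian is the integral of the bulk energy density. Its levels are $(\pi/L)(h-N/24)$, where $h$ runs over the dimensions of the operators that change $a$ into $b$. We call the lowest dimension $\Delta(a,b)=\Delta(b,a)$.
3. The ground state of $(a|a)$ has $h=0$. Its correlators are conformal images of Möbius-covariant correlators on a disk.

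If a fixed point is a direct sum, as for an unscreened moment, the results apply to each summand.

An operator of dimension $h$ contributes $(\pi T/\sinh\pi Tt)^{2h}$ to Eq. (3). With $\Delta=\Delta(\downarrow,\uparrow)$, the leading rate is

$$
\gamma=2\pi T\Delta. \tag{4}
$$

The same number controls the zero-temperature power law $t^{-2\Delta}$ and the thermal spectral weight $T^{2\Delta}$.

### C. Elastic scattering matrix

The elastic amplitude $r_a$ of a boundary condition $a$ is defined by [19]

$$
\langle\psi_j^{\rm out}(u)\psi_k^{{\rm in}\dagger}(v)\rangle_a=(r_a)_{jk}\,\langle\psi_k^{\rm in}(u)\psi_k^{{\rm in}\dagger}(v)\rangle. \tag{5}
$$

The Cauchy–Schwarz inequality gives $\|r_a\|\le1$. If $r_a$ is unitary, the field $\psi^{\rm out}-r_a\psi^{\rm in}$ has zero norm and the impurity is a potential scatterer. Otherwise it is a non-Fermi liquid. We set $K=r_\uparrow r_\downarrow^\dagger$.

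For a unitary matrix $g$, let $ga$ be the boundary condition $a$ followed by the rotation $\psi^{\rm out}\to g\psi^{\rm out}$. This rotation is a symmetry of the bulk, so

$$
r_{ga}=g\,r_a,\qquad \Delta(ga,gb)=\Delta(a,b). \tag{6}
$$

## III. Universal many-body response: Bound on the decoherence rate

Equations (1) and (2) follow from a single inequality. Choose any Hermitian $N\times N$ matrix $\Phi$, and write $e^{-2i\Phi}K=P+iQ$ with $P$ and $Q$ Hermitian. We prove that

$$
\boxed{\;\gamma\le\frac{T}{\pi}\,\mathrm{tr}\left(\Phi^2+\Phi Q\right)+\frac{\pi T}{8}\,\mathrm{tr}(1-P).\;} \tag{7}
$$

The choice $\Phi=0$ gives Eq. (2). The polar decomposition $K=e^{2i\Phi}|K|$ gives $P=|K|$ and $Q=0$, and hence Eq. (1).

### A. Replica rotation

In general no symmetry connects $\downarrow$ to $\uparrow$. Two copies of the bath, however, have a continuous symmetry that exchanges them, and we use it to exchange two impurities. The work needed to do so bounds the ground-state energy of the final system.

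**Phase plates.—** A thin layer of one-body potential, acting on fermions that move in one direction, multiplies their field by a unitary matrix $g(t)$. We describe the passing beam by its energy flux $\mathcal E$ and its density matrix $n_{\alpha\beta}=\langle{:}\Psi_\beta^\dagger\Psi_\alpha{:}\rangle$. In any state, Gaussian or not, the plate acts as

$$
n\to g\left(n+\frac{\mu}{2\pi}\right)g^\dagger,\qquad
\mathcal E\to\mathcal E+\mathrm{tr}(\mu n)+\frac{\mathrm{tr}\,\mu^2}{4\pi},\qquad
\mu=ig^\dagger\dot g. \tag{8}
$$

A static plate only changes the boundary condition. Both statements are derived in Appendix B.

**The protocol.—** Write $a=\,\downarrow$, $b=\,\uparrow$ and $c=e^{-2i\Phi}b$, so that $r_cr_a^\dagger=P+iQ$. We prepare two independent strips, $(a|a)$ and $(c|c)$, in their ground states. Their fields form a doublet $\Psi=(\psi^{(1)},\psi^{(2)})$, on which Pauli matrices $\tau_{x,y,z}$ act.

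Three plates are placed at the left end:

$$
g_1=e^{-i\theta\tau_y},\qquad g_2=g_1^\dagger,\qquad g_3=e^{2is\Phi\tau_z},\qquad \theta=\frac{\pi s}{2}. \tag{9}
$$

Incoming fermions pass $g_1$. Outgoing fermions pass $g_2$ and then $g_3$. We ramp $s=t/2L$ from $0$ to $1$, which takes one round trip.

At $s=1$ the first two plates exchange the replicas at the left boundary. They also produce a sign common to the incoming and outgoing fields of one replica, which is a symmetry. Including the third plate, the final system consists of the strips

$$
(b\,|\,a)\quad\text{and}\quad(e^{-2i\Phi}a\,|\,e^{-2i\Phi}b).
$$

By Eq. (6), both have lowest dimension $\Delta$. The final energy cannot lie below the final ground-state energy. The energy $W$ injected by the ramp therefore satisfies

$$
W\ge\frac{2\pi\Delta}{L}. \tag{10}
$$

**The injected energy.—** No disturbance returns to the left end before $t=2L$. The arriving beam thus keeps its ground-state values, $n_0=0$ and $\mathcal E_0$. The first plate has $\mu_1=\dot\theta\tau_y$, and Eq. (8) gives

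$$
n_1=\frac{\dot\theta}{2\pi}\tau_y,\qquad \mathcal E_1=\mathcal E_0+\frac{N\dot\theta^2}{2\pi}. \tag{11}
$$

The beam now reflects from the interacting boundary. Energy conservation gives $\mathcal E_2=\mathcal E_1$. The reflected state is complicated, but Appendix A shows that its density matrix depends only on the elastic amplitudes, to all orders in $\theta$. With $\mathsf r=\mathrm{diag}(r_a,r_c)$,

$$
n_2=\mathsf r\,n_1\mathsf r^\dagger=\frac{\dot\theta}{2\pi}\left(P\tau_y-Q\tau_x\right). \tag{12}
$$

The second plate has $\mu_2=-\dot\theta\tau_y$, and it yields

$$
\mathcal E_3=\mathcal E_0+\frac{\dot\theta^2}{\pi}\mathrm{tr}(1-P),\qquad
n_3=\frac{\dot\theta}{2\pi}\left[(P-1)\tau_y-Q(\tau_x\cos2\theta+\tau_z\sin2\theta)\right]. \tag{13}
$$

Traces of $P$, $Q$ and $\Phi$ run over the $N$ channels only. The third plate has $\mu_3=-2\dot s\,\Phi\tau_z$, so the net flux into the strip is

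$$
\mathcal E_4-\mathcal E_0=\dot s^2\left[\frac{\pi}{4}\mathrm{tr}(1-P)+\sin(\pi s)\,\mathrm{tr}(\Phi Q)+\frac{2}{\pi}\mathrm{tr}\,\Phi^2\right]. \tag{14}
$$

Integrating over $0<t<2L$ gives

$$
W=\frac{\pi}{8L}\mathrm{tr}(1-P)+\frac{1}{\pi L}\mathrm{tr}\left(\Phi^2+\Phi Q\right). \tag{15}
$$

Equations (4) and (10) state that $\gamma\le TLW$. Inserting Eq. (15) proves Eq. (7).

### B. Physical consequences

**Maximal rate.—** The equality $\gamma=N\pi T/4$ requires $K=-1$, by Eq. (2). Since $r_\uparrow$ and $r_\downarrow$ are contractions, both must then be unitary. The maximum is thus reached only by potential scatterers with relative phase shift $\pi/2$ in every channel. All non-Fermi liquids lie strictly below it. The same bound shows that the leading branch decays no faster than $t^{-N/4}$ at zero temperature, and that its thermal weight vanishes no faster than $T^{N/4}$.

**Cross section.—** Suppose that the state $\downarrow$ does not scatter. In three dimensions the optical theorem gives the total cross section, elastic plus inelastic, as $\sigma=(2\pi/k_F^2)\,\mathrm{Re}\,\mathrm{tr}(1-r_\uparrow)$ [20]. Here $\sigma$ is averaged over directions and summed over spin components. Equation (2) becomes

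$$
\gamma\le\frac{k_F^2\sigma}{16}\,T. \tag{16}
$$

The number of partial waves has dropped out. Unitary s-wave scattering, with $\sigma=4\pi/k_F^2$, saturates this bound.

**Selection rules.—** A conservation law can remove the leading branch from a particular signal, as it already can for free fermions. Particle number is the main example. Label a branch by the charge $q$ that it leaves at the Fermi surface, including the charge displaced by the impurity. Appendix B shows that the slowest branch of each allowed charge obeys

$$
\gamma_q\le\gamma+\pi T\left(\frac{q^2}{N}+\frac N4\right). \tag{17}
$$

### C. Comparison to exactly solved impurities

Table I compares the bound with known fixed points.

| Impurity | $N$ | $r_\uparrow$ | $\gamma/\pi T$ | Upper bound |
|---|---|---|---|---|
| Potential scatterer | any | $e^{2i\delta_j}$ | $\sum_j\delta_j^2/\pi^2$ | $\sum_j\delta_j^2/\pi^2$ |
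| One-channel Kondo | 2 | $-1$ | $1/2$ | $1/2$ |
| Two-channel Kondo | 4 | $0$ | $3/8$ | $1/2$ |
| Three-channel Kondo | 6 | $0.382$ | $3/10$ | $0.464$ |
| Topological Kondo | $\ge3$ | $0$ | $\ge(N-1)/8$ | $N/8$ |

*Table I. Decoherence rates for $r_\downarrow=1$. The $k$-channel spin-1/2 Kondo entries use $\Delta=3/[4(k+2)]$ and $r_\uparrow=\cos[2\pi/(k+2)]/\cos[\pi/(k+2)]$ [8,19].*

The last row shows that the inelastic coefficient is optimal. At the topological Kondo fixed point [21], the channel currents are reflected by the matrix $R_{jk}=2/N-\delta_{jk}$. For $N\ge3$, this maps the charges of a single fermion to noninteger values, so $r_\uparrow=0$.

Relative to the free boundary, the $N-1$ neutral currents change sign. Each is therefore antiperiodic on the strip and contributes at least $1/16$ to $\Delta$. Together with Eq. (2), this gives

$$
\frac{(N-1)\pi T}{8}\le\gamma\le\frac{N\pi T}{8}. \tag{18}
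$$

No smaller constant can replace $\pi/8$ in Eq. (1) for all $N$.

### D. Microscopic version

The bound $\Delta\le N/8$ has a lattice counterpart that assumes neither conformal invariance nor number conservation. Take $N$ tight-binding chains of $L$ sites, with Fermi velocity $v_F>0$. Attach one of two arbitrary finite interacting impurities at each end, and let $E_{ab}$ be the ground-state energy. Appendix C proves

$$
\left|E_{ab}+E_{ba}-E_{aa}-E_{bb}\right|\le\frac{\pi Nv_F}{4L}+O(L^{-3/2}). \tag{19}
$$

Bulk and surface energies cancel in this combination. When the $aa$ and $bb$ chains realize the conformal vacuum, the left side is $2\pi v_F\Delta/L$ at leading order. This is the usual finite-size determination of the orthogonality exponent [8].

## IV. Universal many-body response: Finite temperature

For a static scatterer, the Szegő formula of Ref. [3] gives $\gamma\le\pi T/4$ at every temperature. The reason is the inequality $|1-n_F+n_Fe^{2i\delta}|\ge|1-2n_F|$. We now show that this property is lost with interactions.

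Consider one unfolded chiral channel with density $\rho(x)$, and take

$$
H_\downarrow=-i\int\psi^\dagger\partial_x\psi,\qquad
H_\uparrow=H_\downarrow+\int v\rho+\frac u2X^2,\qquad X=\int f\rho. \tag{20}
$$

The potential $v$ is real, even, smooth and compactly supported. It produces the phase shift $\delta=-\tfrac12\int v$, with $|\delta|\le\pi/2$. The form factor $f$ is a real odd Schwartz function with $\hat f(\omega)\ne0$ for $\omega\ne0$. The last term makes the fermions interact near the impurity.

The susceptibility of $X$ in the free gas is

$$
\chi(\omega)=\int\frac{d\omega'}{\pi}\frac{\chi''(\omega')}{\omega'-\omega-i0},\qquad
\chi''(\omega)=\frac{\omega|\hat f(\omega)|^2}{4\pi}. \tag{21}
$$

We assume $u\ne0$ and the stability condition $1+u\chi(0)>0$.

**Exact rate.—** The quadratic coupling can be summed by the determinant method known from optical dephasing [22]. In Appendix D we apply it to all fermionic branches. The Ramsey signal decays at the rate

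$$
\gamma=\frac{T\delta^2}{\pi}+\gamma_{\rm in},\qquad
\gamma_{\rm in}=\int_0^\infty\frac{d\omega}{4\pi}\ln\left[1+\frac{\sin^2\varphi(\omega)}{\sinh^2(\omega/2T)}\right], \tag{22}
$$

where $\varphi=\arg(1+u\chi)$. No signal $S_A$, with $A$ a polynomial in smeared fermion fields, decays more slowly.

**Violation of the bound.—** Since $\gamma_{\rm in}>0$, the choice $\delta=\pi/2$ gives $\gamma>\pi T/4$ for every $T>0$ and every allowed $u$. Replacing $\sin^2\varphi$ by $1$ gives

$$
\gamma_{\rm in}<\int_0^\infty\frac{d\omega}{2\pi}\ln\coth\frac{\omega}{2T}=\frac{\pi T}{8}.
$$

This value is approached near the instability of the model (Appendix D). At any fixed temperature, the supremum over the models (20) is thus

$$
\sup\gamma=\frac{3\pi T}{8}. \tag{23}
$$

At fixed couplings, on the other hand, $\varphi=O(\omega^3)$ and $\gamma_{\rm in}=O(T^7)$. Equation (2) is recovered as $T\to0$, but not uniformly in the impurity parameters.

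## V. Summary and Outlook

We have extended the maximal decoherence rate of a heavy impurity from potential scattering to all conformal impurity fixed points of a free Fermi sea. The elastic scattering matrix bounds the leading rate, the orthogonality exponent and the exponent of the thermal weight. The bound is exact for potential scatterers and has an optimal inelastic coefficient. At finite temperature, interactions can exceed the single-channel limit by up to one half within the family that we solved.

Equation (7) is a statement about the scaling limit defined in Section II B. Equations (19) and (22) hold for explicit Hamiltonians and do not rely on that description.

Two questions remain open. We have not determined whether some constant times $NT$ bounds the rate of every interacting impurity at every temperature. Equation (23) shows that such a constant would be at least $3\pi/8$. The replica rotation also requires a free bath, so an impurity in a Luttinger liquid calls for another argument.

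## Appendix A: Reflection of a driven Fermi sea

**Correlators with one outgoing operator.—** Let $X_1$ and $X_2$ be products of incoming fields. Let $O$ be $\psi_j^{\rm out}$, its adjoint, or a bilinear ${:}\psi_k^{{\rm out}\dagger}\psi_j^{\rm out}{:}$. We claim that, in the ground state of $(a|a)$,

$$
\langle X_1\,O(u)\,X_2\rangle=\langle X_1\,\tilde O(u)\,X_2\rangle. \tag{A1}
$$

In the three cases, $\tilde O$ is $\sum_k(r_a)_{jk}\psi_k^{\rm in}$, its adjoint, or a linear combination of the incoming bilinears ${:}\psi_l^{{\rm in}\dagger}\psi_m^{\rm in}{:}$.

Continue to imaginary time and map the strip to the unit disk, with $O$ at the center. The incoming fields are holomorphic. The operator $O$ is an antiholomorphic primary of weight $\bar h=\tfrac12$ or $1$. Consider

$$
F(z_1,\dots,z_p)=\langle{:}\chi_1(z_1)\cdots\chi_p(z_p){:}\;O(0)\rangle,
$$

where each $\chi_i$ is an incoming field or its adjoint.

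Normal ordering removes the poles at $z_i=z_j$, and a holomorphic field has no singularity at $O$. Hence $F$ is holomorphic for all $|z_i|<1$. Rotation invariance of the disk gives

$$
F(e^{i\alpha}z_1,\dots,e^{i\alpha}z_p)=e^{i\alpha(\bar h-p/2)}F(z_1,\dots,z_p). \tag{A2}
$$

Thus $F$ is a homogeneous polynomial of degree $\bar h-p/2$. It vanishes unless $p=2\bar h$, in which case it is constant. For $\bar h=1$ and $p=0$, Eq. (A2) directly gives $F=0$. The same argument with $O=1$ shows that the incoming fields have free correlators.

These values of $F$ are exactly the free correlators with a holomorphic fermion or bilinear $\tilde O$ at the mirror point $z=\infty$. Number conservation restricts $\tilde O$ to the stated forms. Wick's theorem extends the equality to products that are not normal ordered, and Möbius covariance extends it to any position of $O$.

On the strip, an operator and its mirror point have the same imaginary time, so the operator ordering is unchanged. In real time the mirror of $O(u)$ is $\tilde O(u)$. Finally, the case $p=1$ identifies the coefficient with Eq. (5). This proves Eq. (A1).

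**Application to the protocol.—** The second and third plates act on fermions that have left the boundary, and they cannot influence it within one round trip. We may omit them when computing $n_2$. The Hamiltonian of the first plate contains only incoming fields. The same is then true of the evolution operator $U(t)$ in the interaction picture.

Now expand $\langle U^\dagger{:}\Psi_\beta^{{\rm out}\dagger}\Psi_\alpha^{\rm out}{:}\,U\rangle$ in the Dyson series. The initial state is a product, so each term factorizes between the replicas. We apply Eq. (A1) to each factor and resum.

- If $\alpha$ and $\beta$ belong to different replicas, each factor contains one outgoing fermion. The result is the corresponding block of $\mathsf r\,n_1\mathsf r^\dagger$.
- If they belong to the same replica, the result is linear in that diagonal block of $n_1$. This block vanishes because $n_1\propto\tau_y$.

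The lower left block of $\mathsf r\,\tau_y\mathsf r^\dagger$ is $ir_cr_a^\dagger=iP-Q$. This establishes Eq. (12).

## Appendix B: Technical details on phase plates

**Construction.—** A plate is the term $\int dx\,w(x)\lambda(t\mp x)\,{:}\Psi^\dagger Y\Psi{:}$ for outgoing or incoming fields, respectively. Here $Y$ is Hermitian, and $w$ is a narrow bump with $\int w=1$. Integrating the equation of motion along a characteristic gives $g(t)=e^{-i\lambda(t)Y}$ exactly.

For constant $\lambda$, a position-dependent rotation of $\Psi$ removes the plate and moves $g$ into the boundary condition. Up to a constant, the Hamiltonian is then that of the new strip. We measure energies with its bulk energy density.

All plates lie in a layer of thickness $\epsilon$. We use a smooth ramp that ends a time $O(\epsilon)$ before $2L$, and we take $\epsilon\to0$ in the final inequality. Before and after the ramp, the energy density of the rotated fields in the layer has its ground-state value. Hence $W=\int dt\,(\mathcal E_4-\mathcal E_0)$.

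**Transformation law.—** The short-distance expansion of a free chiral field reads

$$
C_{\alpha\beta}\equiv\langle\Psi_\beta^\dagger(t+\tfrac\varepsilon2)\Psi_\alpha(t-\tfrac\varepsilon2)\rangle
=\frac{\delta_{\alpha\beta}}{2\pi i\varepsilon}+n_{\alpha\beta}+i\varepsilon\,e_{\alpha\beta}+O(\varepsilon^2),
$$

with $\mathrm{tr}\,e=\mathcal E$. The plate maps $C$ to $g(t-\tfrac\varepsilon2)\,C\,g^\dagger(t+\tfrac\varepsilon2)$. The terms of order $\varepsilon^0$ give the first relation in Eq. (8). For the second, take the trace, insert

$$
g^\dagger(t+\tfrac\varepsilon2)\,g(t-\tfrac\varepsilon2)=1+i\varepsilon\mu-\tfrac12\varepsilon^2\mu^2+O(\varepsilon^3),
$$

and compare the terms of order $\varepsilon$.

**Branches of given charge.—** Start from a ground state of $(b|a)$ with definite charge $q_0$. Its outgoing density $n$ is stationary, and the numbers $\bar q_j=2Ln_{jj}$ sum to $q_0$. For one round trip, apply the outgoing plate $g=e^{-i\pi mt/L}$, where $m$ is diagonal with integer entries $m_j$.

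The boundary condition returns to itself. By Eq. (8), the charge becomes $q=q_0+\sum_jm_j$, and the energy increases by

$$
\frac{\pi}{2L}\left(|m+\bar q|^2-|\bar q|^2\right).
$$

At fixed $\sum_jm_j$, we can choose $m$ so that the components of $m+\bar q$ differ by at most one. Their variance is then at most $1/4$, so $|m+\bar q|^2\le q^2/N+N/4$. The variational principle in the sector $q$ now gives Eq. (17).

## Appendix C: Finite-size bound on the lattice

The Hamiltonian is

$$
H_{ab}=\mathcal K-\mu\mathcal N+V_a+V_b',\qquad
\mathcal K=-J\sum_{j,x}\left(c_{j,x+1}^\dagger c_{j,x}+{\rm h.c.}\right),
$$

where $\mathcal N$ counts the fermions on the chains and $|\mu|<2J$. The operator $V_a$ acts on the first site and on a finite-dimensional impurity space. The operator $V_b'$ acts likewise at the last site. Both are Hermitian, even in fermion parity, and independent of $L$.

Take two replicas with Hamiltonian $H_{ab}+H_{ba}$. Rotate their fermions at site $x$ by $e^{i(x-1)\vartheta\tau_y}$, where $\vartheta=\pi/[2(L-1)]$. At $x=L$ this exchanges the replicas up to a sign. Exchange the right impurity spaces as well, with the same parity sign. The transformed Hamiltonian is

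$$
H_{aa}+H_{bb}-(1-\cos\vartheta)\left(\mathcal K^{(1)}+\mathcal K^{(2)}\right)+\sin\vartheta\;\mathcal I,
$$

where every term of $\mathcal I$ moves one fermion between the replicas.

As a trial state we use the product of ground states of $H_{aa}$ and $H_{bb}$, each of definite parity. Then $\langle\mathcal I\rangle=0$, and

$$
E_{ab}+E_{ba}-E_{aa}-E_{bb}\le(1-\cos\vartheta)\left(\langle-\mathcal K\rangle_{aa}+\langle-\mathcal K\rangle_{bb}\right). \tag{C1}
$$

It remains to bound the kinetic energy. The impurity terms are bounded, so either ground-state energy has the form

$$
E(J)=NL\,e(J)+O(1),\qquad e(J)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\min(0,-2J\cos k-\mu),
$$

locally uniformly in $J$. Moreover, $-Je'(J)=v_F/\pi$ with $v_F=2J\sin k_F$. The variational principle gives

$$
\langle-\mathcal K\rangle\le\frac{E(J)-E(J+\epsilon J)}{\epsilon}
=\frac{NLv_F}{\pi}+O(\epsilon L)+O(1/\epsilon).
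$$

Choosing $\epsilon=L^{-1/2}$ bounds the right side of Eq. (C1) by $\pi Nv_F/4L+O(L^{-3/2})$. Exchanging the labels of the right impurities gives the opposite inequality. This proves Eq. (19).

## Appendix D: Exact solution at finite temperature

**Factorization.—** First let $A$ be a product of fermion fields at fixed positions that adds $m$ particles. In the interaction picture,

$$
S_A(t)=\left\langle\mathcal T\,\mathcal V\,e^{-\frac{iu}{2}\int_0^tX(s)^2ds}\right\rangle,\qquad
\mathcal V=A^\dagger(t)\,e^{-i\int_0^tY(s)ds}A(0),
$$

where $Y=\int v\rho$. After bosonization, $\mathcal V$ is the exponential of a linear form in a Gaussian field. Its insertion shifts the mean of $X(s)$ by a function $\xi(s)$ and leaves the covariance unchanged. The Gaussian average gives

$$
S_A(t)=S_A^{u=0}(t)\,(\det\Sigma_t)^{-1/2}\exp\left[-\frac{iu}{2}\int_0^t\xi\,\Sigma_t^{-1}\xi\;ds\right]. \tag{D1}
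$$

Here $\Sigma_t=1+iuG$ acts on $L^2(0,t)$, and $G(s-s')=\langle\mathcal TX(s)X(s')\rangle$. The first factor is the potential-scattering result. It decays at the rate $T(\delta-m\pi)^2/\pi$ [3].

**The determinant.—** Writing $\chi=\chi'+i\chi''$, the symbol of $\Sigma_t$ is

$$
\Sigma(\omega)=1+u\chi'(\omega)+iu\chi''(\omega)\coth\frac{\omega}{2T}.
$$

Its imaginary part has the sign of $u$ for all $\omega\ne0$. It is real and positive at $\omega=0$ and at infinity. By compactness, $\mathrm{Re}(e^{i\alpha}\Sigma)\ge\kappa$ for some $\alpha$ and some $\kappa>0$. Consequently, $\|\Sigma_t^{-1}\|\le1/\kappa$ for all $t$.

Since $\Sigma-1$ is integrable, $\Sigma_t-1$ has trace norm $O(t)$. For small $\lambda$, Kac's theorem [23] states that

$$
\frac1t\ln\det\left[1+\lambda(\Sigma_t-1)\right]\to\int\frac{d\omega}{2\pi}\ln\left[1+\lambda(\Sigma-1)\right].
$$

The half-plane estimate holds along the whole segment $0\le\lambda\le1$. The left side is therefore analytic and uniformly bounded in a complex neighborhood of that segment. Vitali's theorem extends the limit to $\lambda=1$.

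Next we use

$$
|\Sigma|^2=|1+u\chi|^2\left[1+\frac{\sin^2\varphi}{\sinh^2(\omega/2T)}\right]. \tag{D2}
$$

The function $1+u\chi(z)$ has no zeros in the closed upper half plane. Off the imaginary axis its imaginary part is nonzero, and on that axis $0<\chi(iy)\le\chi(0)$. Since also $\chi=O(z^{-2})$, closing the contour gives $\int d\omega\,\ln|1+u\chi|=0$. Thus $|\det\Sigma_t|^{-1/2}=e^{-\gamma_{\rm in}t+o(t)}$, with $\gamma_{\rm in}$ as in Eq. (22).

**The source term.—** The function $\xi$ is a sum of contractions of two kinds.

- A fermion field contributes the convolution of $f$ with a hyperbolic cotangent. This is a Schwartz function because $\int f=0$.
- The potential contributes $-i\int_0^tds'\,\langle\mathcal TX(s)Y(s')\rangle$. The kernel decays rapidly, and it is odd in $s-s'$ because $f$ is odd and $v$ is even. This contribution is therefore localized near $s=0$ and $s=t$.

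Hence $\|\xi\|_{L^2(0,t)}$ is bounded uniformly in $t$, as are its derivatives with respect to the fermion positions. The exponent in Eq. (D1) is $O(1)$ and smooth in those positions. After smearing with smooth, compactly supported functions, $S_A$ decays at least at the rate

$$
\frac{T(\delta-m\pi)^2}{\pi}+\gamma_{\rm in}.
$$

For $A=1$ this rate is exact. Since $|\delta|\le\pi/2$, the sector $m=0$ is leading, which proves Eq. (22).

**The supremum.—** Choose

$$
\hat f(\omega)=\frac{i\omega\,e^{-\omega^2/2\Lambda^2}}{\sqrt{\omega^2+\omega_1^2}},\qquad -\frac1u=\chi(0)+\epsilon,\qquad\epsilon>0.
$$

The stability condition holds, and

$$
\frac{1+u\chi(\omega)}{|u|}=\epsilon-\frac{\omega}{4\pi^2}\int\frac{|\hat f(\omega')|^2\,d\omega'}{\omega'-\omega-i0}.
$$

As $\epsilon,\omega_1\to0$ and $\Lambda\to\infty$, the right side tends to $-i\omega/4\pi$ at each $\omega>0$. Hence $\sin^2\varphi\to1$. Dominated convergence gives $\gamma_{\rm in}\to\pi T/8$, and setting $\delta=\pi/2$ proves Eq. (23).
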